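# Expansion postponement is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Expansion Postponement conjecture (Pollack 1992; Problem 23 of the TLCA list) says that in every pure type system a typing derivation can be arranged so that types are only reduced, except in its last step. We disprove it. There is a closed term of the system with `Type : Type` that is typable, but has no type at all if types may only be reduced. The same happens in the Calculus of Constructions extended with one sort and two product rules, and it happens even for judgements entirely in normal form. We also answer a question on the conversion rule left open by Blanqui, Jouannaud and Okada. With unrestricted convertibility, their Calculus of Algebraic Constructions loses subject reduction, even for rules that satisfy the General Schema and have no critical pairs.

## 1. Introduction

Computation enters dependent type theory through the conversion rule, which replaces a type by a convertible one. Blanqui, Jouannaud and Okada [7] add user-defined rewriting to this rule, aiming at more computation with a type checker that stays small and easy to certify. Their rule allows a type to be reduced or expanded, in one direction at a time. This paper settles two questions about the form such a rule can take.

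**Can expansions be dropped?** A type checker computes by reducing types. Write $\vdash$ for typing in a pure type system (PTS), and $\vdash_r$ for the relation obtained by replacing conversion with

$$\frac{\Gamma\vdash_r M:A\qquad A\twoheadrightarrow B}{\Gamma\vdash_r M:B}\ \text{(red)}.$$

*Expansion Postponement* (EP) is the following statement.

> If $\Gamma\vdash M:A$, then $\Gamma\vdash_r M:A'$ for some reduct $A'$ of $A$.

Pollack [16] conjectured in 1992 that EP holds in every PTS; see also [5]. This is Problem 23 of the TLCA list of open problems [19]. Pollack showed that EP is necessary for the completeness of his type-checking algorithm. Gutiérrez and Ruiz [10] showed that it is necessary for cut elimination in their sequent calculus for PTSs.

The main positive result is Poll's theorem [15] that EP holds in every weakly normalizing PTS. Other sufficient conditions are due to Song [18] and to Barthe (see [19]). The recent proof that weakly normalizing PTSs are strongly normalizing [14] concerns systems that Poll's theorem already covers. To my knowledge the conjecture has remained open, even for the system $\lambda{*}$ with the single axiom $*:*$.

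**Can the two directions be mixed freely?** The authors of [7], following Barbanera, Fernández and Geuvers [1], explain their unusual rule by the fact that "no proof of subject reduction is known for a conversion rule with the more natural side condition" $b\leftrightarrow^*_{\beta R}b'$. Barthe and Melliès [4] prove subject reduction for a class of algebraic type systems, using strong normalization of a labelled syntax.

### Results

Both answers are negative. Write $(s,s')$ for the product rule $(s,s',s')$. Let $\lambda C_3$ be the PTS with sorts $*,\Box,\triangle$, axioms $*:\Box$ and $\Box:\triangle$, and rules

$$(*,*),\quad(*,\Box),\quad(\Box,*),\quad(\Box,\Box),\quad(\Box,\triangle),\quad(\triangle,\Box).$$

The first four are the rules of the Calculus of Constructions. A PTS *contains* $\lambda C_3$ if it has three sorts, not necessarily distinct, with these axioms and rules. In particular, $\lambda{*}$ contains $\lambda C_3$. Call $M$ *r-typable* in $\Delta$ if $\Delta\vdash_r M:T$ for some $T$.

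**Theorem A.** *Expansion Postponement fails in every PTS that contains $\lambda C_3$. More precisely, in every such system:*

1. *Some closed typable term is not r-typable in any context.*
2. *There is a derivable judgement $\Delta\vdash M:A$, with $\Delta$, $M$ and $A$ all in $\beta$-normal form, such that $M$ is not r-typable in $\Delta$.*
3. *The relation $\vdash_r$ does not satisfy subject reduction.*

By the implications quoted above, Pollack's algorithm is not complete in general, and cut elimination fails in general for the calculus of Gutiérrez and Ruiz.

The counterexample is one rule away from Poll's theorem. Without $(\triangle,\Box)$, the system $\lambda C_3$ is a fragment of Luo's strongly normalizing calculus ECC [13], so it satisfies EP.

**Theorem B.** *There is a rewrite system that satisfies the General Schema of [7] and has no critical pairs, for which the Calculus of Algebraic Constructions with the side condition $b\leftrightarrow^*_{\beta R}b'$ fails subject reduction for $\beta$.*

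We also show that Poll's theorem does not extend to rewriting at the level of types (Proposition 8).

### The idea of Theorem A

To type $\lambda y.P$, one must find a type $B$ of $P$ and then type $B$ itself. We construct terms $P_0,P_1,\dots$ such that every type of $P_n$ obtainable without expansion contains a reduct of $\lambda y.P_{n+1}$. An expansion-free derivation for $\lambda y.P_0$ would therefore be infinite.

The difficulty is to make $\lambda y.P_0$ typable in the ordinary system. We take a looping term and run two copies of it in lockstep, one inside the type of the other. Inferring the type of one copy advances the other by one turn of the loop. An expansion undoes this advance, and a reduction cannot.

## 2. Pure type systems

A PTS is given by a set of sorts, a set of axioms $s_1:s_2$, and a set of rules $(s_1,s_2,s_3)$. Its terms are

$$M::=x\mid s\mid MM\mid\lambda x{:}M.M\mid\Pi x{:}M.M.$$

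We write $\equiv$ for identity up to renaming of bound variables, $\twoheadrightarrow$ for $\beta$-reduction in zero or more steps, and $=_\beta$ for convertibility. A *reduct* of $M$ is any $M'$ with $M\twoheadrightarrow M'$. The typing rules are as follows, with $x$ not declared in $\Gamma$.

$$\frac{s_1:s_2\text{ is an axiom}}{\vdash s_1:s_2}\,\text{(ax)}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\,\text{(var)}\qquad
\frac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}\,\text{(weak)}$$

$$\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad(s_1,s_2,s_3)\text{ is a rule}}{\Gamma\vdash\Pi x{:}A.B:s_3}\,\text{(prod)}$$

$$\frac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}\,\text{(abs)}\qquad
\frac{\Gamma\vdash F:\Pi x{:}A.B\quad\Gamma\vdash N:A}{\Gamma\vdash FN:B[N/x]}\,\text{(app)}$$

$$\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\vdash M:B}\,\text{(conv)}$$

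The relation $\vdash_r$ has (red) in place of (conv). Some authors add to (red) the premise that $B$ has a sort. That only makes $\vdash_r$ smaller, so our counterexamples refute that version of EP too.

We use the Church–Rosser theorem and the standard properties of $\vdash$ from [2, §5.2]: thinning, generation, substitution, and preservation of a judgement when its subject, type or context is reduced. For $\vdash_r$ we need only the following lemma.

**Lemma 1.** *Consider a derivation of $\Delta\vdash_r M:T$.*

1. *The free variables of $M$ and $T$ are declared in $\Delta$. Those of each type in $\Delta$ are declared before it.*
2. *There is a subderivation of $\Delta'\vdash_r M:T'$, with $\Delta'$ a prefix of $\Delta$ and $T'\twoheadrightarrow T$, that ends with whichever of (ax), (var), (prod), (abs), (app) matches the form of $M$.*

*Proof.* Part 1 is an induction on the derivation. For part 2, follow the first premise of each final (weak) or (red) step until another rule is reached. ∎

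## 3. An obstruction to typing without expansion

This section applies to every PTS. Fix a variable $c$ and a term $C$ in which $c$ is not free. Put $V=FV(C)\cup\{c\}$, and choose all bound variables outside $V$.

Define a partial function $\mathrm{ty}$, which reads off the type of a term headed by $c:C$ without performing any reduction:

$$\begin{aligned}
\mathrm{ty}(c)&\equiv C,\\
\mathrm{ty}(\lambda x{:}A.M)&\equiv\Pi x{:}A.\,\mathrm{ty}(M),\\
\mathrm{ty}(FN)&\equiv B[N/x]\qquad\text{if }\mathrm{ty}(F)\equiv\Pi x{:}A.B.
\end{aligned}$$

It is undefined in all other cases. If $\mathrm{ty}(M)$ is defined, then $c$ is free in $M$ and $FV(\mathrm{ty}(M))\subseteq FV(M)\cup V$.

**Lemma 2.** *Suppose that $\mathrm{ty}(M)$ is defined.*

1. *If $x\notin V$, then $\mathrm{ty}(M[N/x])\equiv\mathrm{ty}(M)[N/x]$.*
2. *If $M\twoheadrightarrow M'$, then $\mathrm{ty}(M')$ is defined and $\mathrm{ty}(M)\twoheadrightarrow\mathrm{ty}(M')$.*
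3. *If $\Delta$ contains $c:C$ and $\Delta\vdash_r M:T$, then $\mathrm{ty}(M)\twoheadrightarrow T$.*

*Proof.* Each part is an induction on $M$.

(1) The substitution changes neither $c$ nor $C$. The abstraction case is immediate. The application case is the composition law for substitutions.

(2) It suffices to treat one step. The variable $c$ has no step, and the abstraction case follows from the induction hypothesis. Let $M\equiv FN$ with $\mathrm{ty}(F)\equiv\Pi x{:}A.B$.

- If the step takes $N$ to $N'$, then $B[N/x]\twoheadrightarrow B[N'/x]$.
- If it takes $F$ to $F'$, then by induction $\mathrm{ty}(F')\equiv\Pi x{:}A'.B'$ with $B\twoheadrightarrow B'$. Hence $B[N/x]\twoheadrightarrow B'[N/x]$.
- If it contracts $M$ itself, then $F\equiv\lambda x{:}A.K$ and $B\equiv\mathrm{ty}(K)$. By part 1, $\mathrm{ty}(K[N/x])\equiv B[N/x]$.

(3) Pass to the subderivation of $\Delta'\vdash_r M:T'$ given by Lemma 1. Since $c$ is free in $M$, the prefix $\Delta'$ contains $c:C$, and so it declares all of $V$. It suffices to show $\mathrm{ty}(M)\twoheadrightarrow T'$.

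- If $M\equiv c$, then $T'\equiv C$.
- If $M\equiv\lambda x{:}A.K$, then $T'\equiv\Pi x{:}A.B$ with $\Delta',x{:}A\vdash_r K:B$. By induction $\mathrm{ty}(K)\twoheadrightarrow B$.
- If $M\equiv FN$, then $T'\equiv B'[N/x]$ with $\Delta'\vdash_r F:\Pi x{:}A'.B'$. By induction $\mathrm{ty}(F)\equiv\Pi x{:}A.B$ reduces to this product. Hence $B[N/x]\twoheadrightarrow B'[N/x]$. ∎

**Proposition 3.** *Let $P_0,P_1,\dots$ be terms with free variables in $V$ on which $\mathrm{ty}$ is defined. Call a term* bad *if it has a subterm $\lambda y{:}A.P$ in which $P$ is a reduct of some $P_n$. Suppose that every reduct of every $\mathrm{ty}(P_n)$ is bad. Then no bad term is r-typable in a context containing $c:C$.*

*Proof.* Suppose otherwise. Take a smallest derivation of a judgement $\Delta\vdash_r M:T$ with $M$ bad and $c:C$ in $\Delta$.

By Lemma 2(2), $c$ is free in every reduct of every $P_n$, so it is free in $M$. By Lemma 1 and minimality, the last rule is therefore the one matching the form of $M$. A bad term is neither a variable nor a sort.

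If $M$ is an application or a product, one of its two components is bad. That component is the subject of a premise, which contradicts minimality.

So $M\equiv\lambda y{:}A.K$, and the premises are

$$\Delta,y{:}A\vdash_r K:B\qquad\text{and}\qquad\Delta\vdash_r\Pi y{:}A.B:s.$$

By minimality, none of $K$, $A$ and $B$ is bad. Since $M$ is bad, $K$ must itself be a reduct of some $P_n$. Lemma 2 gives

$$\mathrm{ty}(P_n)\twoheadrightarrow\mathrm{ty}(K)\twoheadrightarrow B.$$

Thus $B$ is bad, a contradiction. ∎

It remains to find such a sequence for which a bad term is typable.

## 4. A looping term

Let $\lambda U^-$ be the subsystem of $\lambda C_3$ with the rules $(*,*)$, $(\Box,*)$, $(\Box,\Box)$ and $(\triangle,\Box)$. We use Hurkens's paradox [12], in a form close to Coquand's [8]. As in the construction of looping combinators [9, 3], we insert a function variable into it.

Work in $\lambda U^-$ with the context

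$$\Gamma_0\;=\;o:*,\ \ g:(o\to o)\to o.$$

Write $\lceil N\rceil$ for $g\,(\lambda y{:}o.N)$, with $y$ fresh. If $N:o$, then $\lceil N\rceil:o$.

Write $\wp X$ for $X\to *$, and define

$$\begin{aligned}
U&\equiv\Pi X{:}\Box.\,(\wp\wp X\to X)\to\wp\wp X,\\
\tau&\equiv\lambda w{:}\wp\wp U.\,\lambda X{:}\Box.\,\lambda f{:}\wp\wp X\to X.\,\lambda p{:}\wp X.\ w\,(\lambda x{:}U.\,p\,(f\,(x\,X\,f))).
\end{aligned}$$

Then $U:\Box$ and $\tau:\wp\wp U\to U$. For $x:U$ and $p:\wp U$ we use the abbreviations

$$\sigma x\equiv x\,U\,\tau,\qquad\delta x\equiv\tau\,(\sigma x),\qquad p^\delta\equiv\lambda z{:}U.\,p\,(\delta z).$$

Their types are $\wp\wp U$, $U$ and $\wp U$. Four $\beta$-steps give $\sigma(\tau w)\,p=_\beta w\,p^\delta$. In particular, $\sigma(\delta x)\,p=_\beta\sigma x\,p^\delta$. Put

$$\begin{aligned}
I&\equiv\lambda p{:}\wp U.\ \Pi x{:}U.\ \sigma x\,p\to p\,x\to o&&:\ \wp\wp U,\\
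D&\equiv\lambda x{:}U.\ \Pi p{:}\wp U.\ \sigma x\,p\to p\,(\delta x)\to o&&:\ \wp U,\\
\Omega&\equiv\tau\,I&&:\ U.
\end{aligned}$$

The two conversions just noted give

$$\sigma\Omega\,p\ =_\beta\ I\,p^\delta\ =_\beta\ \Pi x{:}U.\ \sigma(\delta x)\,p\to p\,(\delta x)\to o,\tag{1}$$

$$D\,(\delta x)\ =_\beta\ \Pi p{:}\wp U.\ \sigma x\,p^\delta\to p^\delta(\delta x)\to o,\tag{2}$$

$$D\,\Omega\ =_\beta\ \Pi p{:}\wp U.\ I\,p^\delta\to p^\delta\,\Omega\to o.\tag{3}$$

Finally, define

$$\begin{aligned}
\Lambda&\equiv\Pi p{:}\wp U.\ I\,p\to p\,\Omega\to o,\\
L&\equiv\lambda p{:}\wp U.\,\lambda h{:}I\,p.\,\lambda k{:}p\,\Omega.\ \lceil\,h\ \Omega\ (\lambda x{:}U.\,h\,(\delta x))\ k\,\rceil,\\
H&\equiv\lambda x{:}U.\,\lambda h{:}\sigma x\,D.\,\lambda k{:}D\,x.\ \lceil\,k\ D\ h\ (\lambda p{:}\wp U.\,k\,p^\delta)\,\rceil,\\
S_0&\equiv L\ D\ H\ (\lambda p{:}\wp U.\,L\,p^\delta).
\end{aligned}$$

**Lemma 4.** *In $\lambda U^-$ and the context $\Gamma_0$, we have $L:\Lambda$, $\ H:I\,D$ and $S_0:o$.*

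*Proof.* In $L$, the term $h\,\Omega$ has type $\sigma\Omega\,p\to p\,\Omega\to o$. Its next argument has type $\sigma\Omega\,p$ by (1). Hence $L:\Lambda$.

In $H$, the term $k\,D\,h$ has type $D(\delta x)\to o$. Its argument has type $D(\delta x)$ by (2). Hence $H$ has type $\Pi x{:}U.\,\sigma x\,D\to D\,x\to o$, which is convertible to $I\,D$.

It follows that $L\,D\,H:D\,\Omega\to o$. The last argument of $S_0$ has type $D\,\Omega$ by (3). ∎

## 5. Doubling

We now translate each term $M$ into two terms $M^0$ and $M^1$, so that the type of $M^1$ mentions $M^0$. This is a variant of the unary parametricity translation of Bernardy, Jansson and Paterson [6]. In their translation the first component is the original term. Here both components of a function receive both components of its argument. This lets $N^1$ occur inside $\lceil N\rceil^0$, which is essential in Section 6.

Define *plain terms* $M$ and *domains* $A$ by

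$$M::=x\mid *\mid MM\mid\lambda x{:}A.M\mid\Pi x{:}A.M,\qquad A::=M\mid\Box.$$

Plain terms are closed under reduction and under substitution of plain terms. The terms defined in Section 4 are plain.

Associate two new variables $x_0,x_1$ with each variable $x$. The following notations are defined together with the translation. Put $\Box^0\equiv\Box$. For a domain $A$ and any term $m$, put

$$A\langle m\rangle\equiv\begin{cases}m\to\Box&\text{if }A\equiv\Box,\\ A^1\,m&\text{if $A$ is plain.}\end{cases}$$

Let $[x{:}A]$ stand for the two declarations $x_0:A^0,\ x_1:A\langle x_0\rangle$. Thus $\lambda[x{:}A]$ and $\Pi[x{:}A]$ each stand for two binders. For $i\in\{0,1\}$, and with $f$ fresh, define

$$\begin{aligned}
x^i&\equiv x_i,\\
*^0&\equiv *,\\
*^1&\equiv\lambda X{:}{*}.\,X\to *,\\
(MN)^i&\equiv M^i\,N^0\,N^1,\\
(\lambda x{:}A.M)^i&\equiv\lambda[x{:}A].\,M^i,\\
(\Pi x{:}A.B)^0&\equiv\Pi[x{:}A].\,B^0,\\
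(\Pi x{:}A.B)^1&\equiv\lambda f{:}(\Pi x{:}A.B)^0.\ \Pi[x{:}A].\,B^1\,(f\,x_0\,x_1).
\end{aligned}$$

The context $\Gamma^+$ is obtained from $\Gamma$ by replacing each $x:A$ with $[x{:}A]$.

**Lemma 5.** *For plain $M$ and $N$,*

$$(M[N/x])^i\equiv M^i[N^0/x_0,\,N^1/x_1].$$

*If $A$ and $B$ are convertible domains, then $A^0=_\beta B^0$ and $A\langle m\rangle=_\beta B\langle m\rangle$.*

*Proof.* The identity follows by induction on $M$. It shows that each translation of a redex reduces in two steps to the corresponding translation of its contractum. Hence $M\twoheadrightarrow M'$ implies $M^i\twoheadrightarrow M'^i$. By Church–Rosser, convertible domains are either both $\Box$, or both plain with a common plain reduct. ∎

**Proposition 6.** *Let $\Gamma\vdash M:A$ in $\lambda U^-$. Then every type in $\Gamma$ is a domain, and $\Gamma^+$ is a valid context of $\lambda C_3$. Moreover, either the judgement is $\Gamma\vdash\Box:\triangle$, or $M$ is plain, $A$ is a domain, and in $\lambda C_3$*

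$$\Gamma^+\vdash M^0:A^0\qquad\text{and}\qquad\Gamma^+\vdash M^1:A\langle M^0\rangle.$$

*Proof.* We first note a consequence of the statement. If it holds for a judgement $\Gamma\vdash A:s$, then

$$\Gamma^+\vdash A^0:s,\qquad\text{and}\qquad\Delta\vdash A\langle m\rangle:s\ \text{ whenever }\Delta\supseteq\Gamma^+\text{ and }\Delta\vdash m:A^0.\tag{4}$$

For $s=\triangle$ we have $A\equiv\Box$, and we use the rule $(\Box,\triangle)$. For $s=\Box$ we have $A^1:A^0\to\Box$. For $s=*$ the type of $A^1$ reduces to $A^0\to *$. This proves (4).

We now argue by induction on the derivation.

*(ax).* The axiom $\Box:\triangle$ needs no proof. For $*:\Box$ we need $*^1:*\to\Box$. The body $X\to *$ has type $\Box$ by $(*,\Box)$, and the product $*\to\Box$ is formed by $(\Box,\triangle)$.

*(var), (weak).* By (4), the context $\Gamma^+,[x{:}A]$ is valid. The required judgements follow by (var) and (weak).

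*(prod).* Let $E\equiv\Pi x{:}A.B$ be formed by the rule $(s_1,s_2)$. Then $s_2\in\{*,\Box\}$, so $B$ and $E$ are plain. By (4), both types in $[x{:}A]$ have sort $s_1$. Two uses of $(s_1,s_2)$ give $E^0:s_2$.

Under the further declaration $f:E^0$, property (4) for $B$ and two more uses of the same rule give $\Pi[x{:}A].\,B^1(f\,x_0\,x_1):s_2$. The product $E^0\to s_2$ is formed by $(*,\Box)$ or $(\Box,\triangle)$, so $E^1:E^0\to s_2$. If $s_2=\Box$, this is the required type. If $s_2=*$, we convert it to $*^1E^0$, which has sort $\Box$.

*(abs).* The premises are $\Gamma,x{:}A\vdash M:B$ and $\Gamma\vdash E:s$, where $E\equiv\Pi x{:}A.B$. By induction $E$ is plain, hence so are $B$ and $M$. In the context $\Gamma^+,[x{:}A]$ we have $M^0:B^0$ and $M^1:B^1M^0$.

Since $E^0:s$, generation and two uses of (abs) show that $m\equiv\lambda[x{:}A].M^0$ has type $E^0$. By (4), $E^1m:s$. Moreover,

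$$E^1\,m\twoheadrightarrow\Pi[x{:}A].\,B^1M^0.\tag{5}$$

The right side has sort $s$ by subject reduction, so it is a type of $\lambda[x{:}A].M^1$. Converting backwards along (5) gives the required type $E^1m$.

*(app).* The premises are $F:\Pi x{:}A.B$ and $N:A$. By induction $F$ and the product are plain. Thus $A$ is a domain and $N$ is plain. After one reduction in the type of $F^1$, the induction hypotheses read

$$F^0:\Pi[x{:}A].B^0,\qquad F^1:\Pi[x{:}A].\,B^1(F^0x_0x_1),\qquad N^0:A^0,\qquad N^1:A\langle N^0\rangle.$$

Apply each $F^i$ to $N^0$ and $N^1$, and use Lemma 5.

*(conv).* The new type is a domain by induction. No domain is convertible to $\triangle$, so the subject is plain and the old type is a domain. Use (4), Lemma 5 and (conv). ∎

## 6. Proof of Theorem A

### 6.1. The context

Put $K_0\equiv\Pi[y{:}o].\,o_0$ and $K_1\equiv\Pi[y{:}o].\,o_1(u_0\,y_0\,y_1)$. The normal form of $\Gamma_0^+$ is the context $\Theta$ with the declarations

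$$\begin{aligned}
o_0&:*,\\
o_1&:o_0\to *,\\
g_0&:\Pi u_0{:}K_0.\,\Pi u_1{:}K_1.\ o_0,\\
g_1&:\Pi u_0{:}K_0.\,\Pi u_1{:}K_1.\ o_1\,(g_0\,u_0\,u_1).
\end{aligned}$$

Judgements derivable in $\Gamma_0^+$ are derivable in $\Theta$.

We apply Section 3 with $c:C$ the last declaration of $\Theta$. Thus $V=\{o_0,o_1,g_0,g_1\}$. Bound variables of plain terms are taken different from $o$ and $g$.

For plain $M$, write $T(M)$ for $\mathrm{ty}(M^1)$. The definitions give

$$T(\lceil N\rceil)\ \equiv\ o_1\,\lceil N\rceil^0\ \equiv\ o_1\,\bigl(g_0\ (\lambda[y{:}o].N^0)\ (\lambda[y{:}o].N^1)\bigr).\tag{6}$$

Whenever $T(M)$ is defined, we also have

$$T(\lambda x{:}A.M)\equiv\Pi[x{:}A].\,T(M),\tag{7}$$

$$T(F)\equiv T(\lambda x{:}A.M)\quad\Longrightarrow\quad T(F\,N)\equiv T(M[N/x]).\tag{8}$$

To check (8), take $x$ not free in $N$. By (7) and the definition of $\mathrm{ty}$, we get $T(FN)\equiv T(M)[N^0/x_0][N^1/x_1]$. Lemmas 2(1) and 5 identify this with $T(M[N/x])$.

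It matters that (6)–(8) are syntactic identities and not merely conversions.

### 6.2. The infinite sequence

A *basic operator* is a plain term $\lambda u{:}A.\,\lambda h{:}B.\,\lambda k{:}B'.\,\lceil N\rceil$ in which $N$ has one of the forms

$$h\ a\ (\lambda x{:}A'.\,h\,b)\ k\qquad\text{or}\qquad k\ a\ h\ (\lambda x{:}A'.\,k\,b).$$

Here $u,h,k,x$ are distinct variables. The domains and the plain terms $a,b$ are arbitrary.

The *operators* form the least set that contains the basic operators and, with each $F$, all plain terms $\lambda x{:}A.\,F\,b$. Operators and basic operators are both closed under substitution of plain terms for variables other than $g$.

A *state* is a plain term $F\,a\,F'\,F''$ in which $F$, $F'$ and $F''$ are operators. Since $L$ and $H$ are basic operators, $S_0$ is a state.

**Lemma 7.** *For every state $S$ there is a state $S'$ with $T(S)\equiv o_1\,\lceil S'\rceil^0$.*

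*Proof.* By (6) and (7), $T$ is defined on basic operators. We first show by induction that every operator has the same value under $T$ as some basic operator. Consider $\lambda x{:}A.\,F\,b$, where $T(F)\equiv T(\lambda u{:}A''.M)$ and $\lambda u{:}A''.M$ is basic. By (8) and (7),

$$T(\lambda x{:}A.\,F\,b)\equiv T(\lambda x{:}A.\,M[b/u]),$$

and $\lambda x{:}A.\,M[b/u]$ is basic.

Now let $S\equiv F\,a\,F'\,F''$. Choose a basic operator $\lambda u{:}A.\lambda h{:}B.\lambda k{:}B'.\lceil N\rceil$ with the same value under $T$ as $F$, and with its bound variables not free in $S$. Three uses of (8) give

$$T(S)\equiv T(\lceil S'\rceil),\qquad\text{where }S'\equiv N[a/u][F'/h][F''/k].$$

The term $S'$ has one of the forms

$$F'\ a'\ (\lambda x{:}A''.\,F'\,b')\ F''\qquad\text{or}\qquad F''\ a'\ F'\ (\lambda x{:}A''.\,F''\,b').$$

Both are states. Equation (6) finishes the proof. ∎

Starting from $S_0$, Lemma 7 gives states $S_0,S_1,S_2,\dots$. Put $P_n\equiv(S_n)^1$. Then

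$$\mathrm{ty}(P_n)\equiv o_1\,\lceil S_{n+1}\rceil^0,\tag{9}$$

and for every $n\ge0$,

$$o_1\,\lceil S_n\rceil^0\equiv o_1\,\bigl(g_0\ (\lambda[y{:}o].(S_n)^0)\ (\lambda y_0{:}o_0.\,\lambda y_1{:}o_1y_0.\ P_n)\bigr).\tag{10}$$

We have $FV(P_0)\subseteq V$. The variables $y_0,y_1$ are not free in $P_n$, so (9) and (10) give $FV(P_n)\subseteq V$ by induction.

Since $o_1$ and $g_0$ are variables, every reduct of (10) has a subterm $\lambda y_1{:}o_1y_0.\,P$ with $P_n\twoheadrightarrow P$. So every reduct of (10) is bad. By (9), the hypothesis of Proposition 3 holds. Therefore

$$\text{no bad term is r-typable in a context containing }g_1:C.\tag{11}$$

### 6.3. A closed counterexample

Let

$$Q\ \equiv\ (\lambda y{:}o.\,S_0)^1\ \equiv\ \lambda y_0{:}o_0.\,\lambda y_1{:}o_1y_0.\ P_0.$$

By Lemma 4 and Proposition 6, $Q$ is typable in $\Theta$. By (4), its type has sort $*$. The types in $\Theta$ have sorts $\Box,\Box,*,*$. The rules $(\Box,*)$ and $(*,*)$ therefore allow us to abstract over all four declarations. This gives a closed typable term $\lambda\Theta.\,Q$.

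Suppose that $\lambda\Theta.\,Q$ is r-typable in some context. Use Lemma 1(2) four times, each time passing to the first premise of (abs). Up to the names of the four variables, we find that $Q$ is r-typable in a context ending with $g_1:C$. But $Q$ is bad, which contradicts (11). This proves part 1 for $\lambda C_3$.

### 6.4. A counterexample in normal form

In the context $\Gamma_0,\ l:\Lambda,\ j:I\,D$, the term

$$R\equiv\lceil\,l\ D\ j\ (\lambda p{:}\wp U.\,l\,p^\delta)\,\rceil$$

has type $o$, by (3). Note that $R[L/l,H/j]\equiv\lceil S_0\rceil$.

Let $\Xi$ be the four declarations $[l{:}\Lambda],[j{:}I\,D]$. Their types have sort $*$. Let $\Delta$ be $\Theta$ followed by

$$d:\Pi\,\Xi.\ o_1R^0,\qquad e:\Pi\,\Xi.\ (o_0\to o_1R^0)\to o_0.$$

Write $\vec a$ for the sequence $L^0\,L^1\,H^0\,H^1$. Proposition 6 gives

$$\Delta\vdash e\ \vec a\ (\lambda z{:}o_0.\ d\,\vec a):o_0.\tag{12}$$

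*Every term in (12) has a normal form.* The terms $U$, $\tau$ and $I$ are normal. For variables $x$ and $p$, direct reduction gives normal forms, in turn, for

$$\delta x,\quad p^\delta,\quad D,\quad \Omega,\quad I\,p,\quad D\,x,\quad I\,D.$$

All other applications in $\Lambda$, $L$, $H$ and $R$ are headed by variables. So these four terms have normal forms too.

Next, both translations of a normal typable plain term have normal forms. This follows by induction on the term. An application in such a term is headed by a variable, and so are its translations. The binder cases involve terms $A^1x_0$ and $B^1(f\,x_0\,x_1)$. These have normal forms because substituting a normal term headed by a variable into a normal term creates no redex. Since translation preserves reduction, the claim follows.

Write a bar for normal forms. By subject reduction,

$$\bar\Delta\vdash e\ \bar a\ (\lambda z{:}o_0.\ d\,\bar a):o_0,$$

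where $\bar a$ is the sequence of normal forms of $\vec a$. This judgement is entirely normal.

Suppose that its subject is r-typable in $\bar\Delta$. Two uses of Lemma 1(2) give a prefix $\Delta'$ of $\bar\Delta$ and a term $B$ with

$$\Delta',z{:}o_0\vdash_r d\,\bar a:B\qquad\text{and}\qquad\Delta'\vdash_r\Pi z{:}o_0.B:s.$$

The prefix $\Delta'$ declares $d$, so it contains $\Theta$. Apply Lemma 2(3) with the declaration of $d$ in the role of $c:C$. It shows that $B$ is a reduct of $o_1\,\overline{R^0}[\bar a/\Xi]$, where $\bar a$ is substituted for the variables of $\Xi$. That term is in turn a reduct of

$$o_1\,R^0[\vec a/\Xi]\equiv o_1\lceil S_0\rceil^0.$$

By (10), $B$ is bad, and hence so is $\Pi z{:}o_0.B$. This contradicts (11) and proves part 2 for $\lambda C_3$.

### 6.5. Other systems, and subject reduction

Let a PTS contain $\lambda C_3$. Replace $*,\Box,\triangle$ by the corresponding sorts in all the translated terms and contexts above. This preserves typing derivations and normal forms. It commutes with substitution and with $\mathrm{ty}$, so it preserves the identities (9) and (10). Section 3 holds in every PTS. The proofs of parts 1 and 2 therefore apply unchanged.

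For part 3 we use the known fact that subject reduction for $\vdash_r$ implies EP. Here is the argument. Assume subject reduction for $\vdash_r$, and prove EP by induction on derivations. Since sorts are normal, the induction hypothesis turns a premise $\Gamma\vdash A:s$ into $\Gamma\vdash_r A:s$.

- The cases (ax), (var), (weak) and (prod) are immediate.
- For (conv), use Church–Rosser and (red).
- For (app), reduce the domain of the function's type and the type of the argument to a common reduct, then apply (app).
- For (abs), induction gives $\Gamma,x{:}A\vdash_r M:B'$ with $B\twoheadrightarrow B'$, and $\Gamma\vdash_r\Pi x{:}A.B:s$. Subject reduction gives $\Gamma\vdash_r\Pi x{:}A.B':s$, so (abs) applies.

This contradicts part 1. Theorem A is proved. ∎

## 7. Conversion with rewrite rules

### 7.1. Proof of Theorem B

The Calculus of Algebraic Constructions [7] extends the Calculus of Constructions with base types, and with constructors and function symbols of fixed arity and simple type. Rewriting is defined on all terms, and a rule may be instantiated by any substitution. We consider the variant with the conversion rule

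$$\frac{\Gamma\vdash a:b\qquad\Gamma\vdash b':p\qquad b\leftrightarrow^*_{\beta R}b'}{\Gamma\vdash a:b'}\qquad(p\in\{*,\Box\}).$$

As in a PTS, the intermediate terms of a conversion need not be typable.

**The rules.** Take the type $\mathsf{nat}$ with constructors $0$ and $\mathsf s$, and its recursors, with the rules

$$\mathsf{rec}(0,u,v)\longrightarrow u,\qquad\mathsf{rec}(\mathsf s(n),u,v)\longrightarrow v\ n\ \mathsf{rec}(n,u,v).$$

Add a ternary symbol $\mathsf F$ on $\mathsf{nat}$, with no rules. Abbreviate

$$\Phi(r)\equiv\mathsf F\bigl(k\,h,\ k\,(\lambda z{:}\mathsf{nat}.\,h\,z),\ r\bigr).$$

Add a symbol $\mathsf f$ of arity five and output type $\mathsf{nat}$, with the rules

$$\mathsf f(n,n,x,h,k)\longrightarrow x\ \Phi\bigl(h\,0\,(x\,0)\bigr),\tag{13}$$

$$\mathsf f(\mathsf s(n),n,x,h,k)\longrightarrow x\ \Phi(0).\tag{14}$$

With $\nu\equiv\mathsf{nat}\to\mathsf{nat}\to\mathsf{nat}$, the argument types of $\mathsf f$ are

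$$\mathsf{nat},\quad\mathsf{nat},\quad\mathsf{nat}\to\mathsf{nat},\quad\nu,\quad\nu\to\mathsf{nat}.$$

Whenever a left side is typable, $x$, $h$ and $k$ have these types, and the right side has type $\mathsf{nat}$. So both rules are admissible in the sense of [7].

Neither rule is recursive. Each right side is built from the arguments $x,h,k$ of the left side, using application, abstraction, the constructor $0$ and the smaller symbol $\mathsf F$. Hence it lies in the computable closure, and the General Schema is satisfied. There are no critical pairs, because $n$ and $\mathsf s(n)$ do not unify.

**A typable redex.** Declare

$$P:\mathsf{nat}\to *,\qquad h:\mathsf{nat}\to *\to\mathsf{nat},\qquad k:(\mathsf{nat}\to *\to\mathsf{nat})\to\mathsf{nat}.$$

In this context the terms

$$a\equiv\Phi\bigl(h\ 0\ (\mathsf{nat}\to P\,0)\bigr)\qquad\text{and}\qquad b\equiv\Phi(0)$$

have type $\mathsf{nat}$. Let $\Gamma$ be this context extended with $w:P\,a$.

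We make (13) and (14) overlap by means of an untyped fixed point, a device that goes back to Huet's example of non-confluence without critical pairs [11]. Put

$$\omega\equiv\lambda z{:}\mathsf{nat}.\,\mathsf s(z\,z),\qquad N\equiv\omega\,\omega,\qquad X\equiv\lambda m{:}\mathsf{nat}.\,(\mathsf{nat}\to P\,m).$$

By (13) and $\beta$, the term $\mathsf f(N,N,X,h,k)$ reduces to $\mathsf{nat}\to P\,a$. Since $N\to_\beta\mathsf s(N)$, it also reduces by (14) and $\beta$ to $\mathsf{nat}\to P\,b$. These two well-formed types are therefore convertible, and

$$\Gamma\vdash(\lambda y{:}\mathsf{nat}.\,w)\ 0\ :\ P\,b.$$

The subject $\beta$-reduces to $w$. Every type of a variable is convertible to its declared type. It remains to show that $P\,a$ and $P\,b$ are not convertible.

**A model.** Take a complete partial order $\mathbb D$ that solves the domain equation

$$\mathbb D\cong\bigl(\{\alpha\}\sqcup[\mathbb D\to\mathbb D]\bigr)_\bot,$$

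where $[\mathbb D\to\mathbb D]$ is the space of continuous functions. It exists by the standard inverse limit construction [17]. Its elements are $\bot$, an atom $\alpha$, and elements $\mathrm{fun}(\varphi)$, which are incomparable with $\alpha$. Define a continuous application by

$$\bot\cdot d=\bot,\qquad\alpha\cdot d=\mathrm{fun}(\mathrm{id}),\qquad\mathrm{fun}(\varphi)\cdot d=\varphi(d).$$

Put $\eta h=\mathrm{fun}(d\mapsto h\cdot d)$. Then $h\sqsubseteq\eta h$ for every $h\ne\alpha$.

We interpret all terms, typable or not, in $\mathbb D$. Abstraction is interpreted by $\mathrm{fun}$, ignoring the annotation. Every product, and each of $*$, $\Box$ and $\mathsf{nat}$, is interpreted as $\bot$. The symbols are interpreted as follows.

- $\hat0=\alpha$, and $\hat{\mathsf s}(d)$ is $\mathrm{fun}$ of the constant function with value $d$.
- $\widehat{\mathsf{rec}}$ is the least continuous function whose value at $(n,u,v)$ is $\bot$ if $n=\bot$, is $u$ if $n=\alpha$, and is $v\cdot\varphi(\bot)\cdot\widehat{\mathsf{rec}}(\varphi(\bot),u,v)$ if $n=\mathrm{fun}(\varphi)$.
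- $\hat{\mathsf F}(p,q,r)=\alpha$ if $p=\alpha$, $q$ has the form $\mathrm{fun}(\varphi)$, and $r\neq\bot$. Otherwise its value is $\bot$. The three conditions are Scott open, so $\hat{\mathsf F}$ is continuous.
- $\hat{\mathsf f}(n,n',x,h,k)=x\cdot\hat{\mathsf F}(k\cdot h,\ k\cdot\eta h,\ \alpha)$.

This interpretation is compositional and satisfies the usual substitution lemma. By construction it validates $\beta$, the recursor rules and (14).

For (13), take any $x,h,k\in\mathbb D$, and put $p=k\cdot h$ and $q=k\cdot\eta h$. We must show that

$$x\cdot\hat{\mathsf F}(p,q,\alpha)=x\cdot\hat{\mathsf F}\bigl(p,\ q,\ h\cdot\alpha\cdot(x\cdot\alpha)\bigr).$$

Both sides equal $x\cdot\bot$ unless $p=\alpha$ and $q$ has the form $\mathrm{fun}(\varphi)$. In that remaining case $p\not\sqsubseteq q$. By monotonicity $h\not\sqsubseteq\eta h$, so $h=\alpha$. The third argument on the right is then $x\cdot\alpha$.

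- If $x\cdot\alpha\ne\bot$, both sides equal $x\cdot\alpha$.
- If $x\cdot\alpha=\bot$, then $x\cdot\bot=\bot$ by monotonicity, and both sides equal $\bot$.

So (13) is valid, and convertible terms have equal values under every valuation.

Finally, give $P$ and $k$ the value $\mathrm{fun}(\mathrm{id})$, and give $h$ the value $\alpha$. Since products denote $\bot$, the value of $P\,a$ is $\hat{\mathsf F}(\alpha,\eta\alpha,\bot)=\bot$. The value of $P\,b$ is $\hat{\mathsf F}(\alpha,\eta\alpha,\alpha)=\alpha$. The two types are not convertible, so $\Gamma\nvdash w:P\,b$. ∎

### 7.2. Rewriting at the level of types

The conclusion of [7] proposes allowing rewrite rules on types. With such rules, the regress of Section 3 can be closed into a cycle without any non-termination.

Extend the Calculus of Constructions with constants

$$\mathsf A,\mathsf E,\mathsf E':*,\qquad\mathsf a:\mathsf A,\qquad\mathsf p:\mathsf E',\qquad\mathsf G:(\mathsf A\to\mathsf E)\to *.$$

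Put $W\equiv\lambda y{:}\mathsf A.\,\mathsf p\,\mathsf a$. Let reduction, in both (conv) and (red), include the rules

$$\mathsf E\longrightarrow\mathsf G\,W,\qquad\mathsf E'\longrightarrow(\mathsf A\to\mathsf G\,W).$$

**Proposition 8.** *In this calculus, reduction is confluent, preserves types, and is strongly normalizing on typable terms. Nevertheless $W$ is typable and not r-typable.*

*Proof.* The type $\mathsf E'$ is convertible to $\mathsf A\to\mathsf E$. Hence $W:\mathsf A\to\mathsf E$, and both right sides have type $*$.

Unfolding all occurrences of $\mathsf E$ and $\mathsf E'$ is a reduction. It sends $\beta$-steps to $\beta$-steps and the new steps to identities. Confluence therefore follows from that of $\beta$. So convertible products have convertible components, and the usual proof of subject reduction applies.

For normalization, unfold $\mathsf E$ and $\mathsf E'$, and then replace $\mathsf G$ with $\lambda f{:}\mathsf A\to\mathsf A.\,\mathsf A$. Regard $\mathsf A,\mathsf a,\mathsf p$ as variables of types $*$, $\mathsf A$ and $\mathsf A\to\mathsf A$. The image of $\mathsf E$ is $\beta$-convertible to $\mathsf A$, so this maps typable terms to typable terms of the Calculus of Constructions, which is strongly normalizing [2]. Again $\beta$-steps go to $\beta$-steps and the new steps go to identities. The new steps alone terminate, since each removes one occurrence of $\mathsf E$ or $\mathsf E'$. Strong normalization follows.

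Under $\vdash_r$, the only types of $\mathsf p$ are $\mathsf E'$ and the normal term $\mathsf A\to\mathsf G\,W$. So the only type of $\mathsf p\,\mathsf a$ is $\mathsf G\,W$. Any derivation with subject $W$ thus has a proper subderivation with subject $\mathsf A\to\mathsf G\,W$, and hence one with subject $W$. No finite derivation has this property. ∎
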